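\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\pr}{{\bf P}}
\newcommand{\ex}{{\bf E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}

\title{A short proof of the Hoppen--Wormald bound\\ on induced forests in regular graphs with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoppen and Wormald bounded from below the order of a largest induced forest in a regular graph with large girth, in terms of the solution of five differential equations. We give a short proof of their theorem, for every degree, and express the bound through the root of a single equation. The forest is grown from random seeds with random delays. Its expected size is estimated by summing one identity in two ways, without following the process through time.
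\end{abstract}

\section{Introduction}

For a graph $G$, let $\tau(G)$ be the largest size of a set of vertices that induces a forest. The complement of such a set meets every cycle, and is known as a \emph{decycling set} or \emph{feedback vertex set}. We are concerned with lower bounds on $\tau(G)$ when $G$ is $r$-regular and its \emph{girth}, the minimum length of a cycle, is large. We take $r\ge3$, since for smaller $r$ it suffices to remove one vertex from each cycle.

Bau, Wormald and Zhou~\cite{BWZ} studied the problem for random regular graphs by growing an induced tree greedily. Hoppen and Wormald~\cite{HW08}, building on work of Lauer and Wormald~\cite{LW} on independent sets, obtained bounds for all regular graphs of large girth. Their proof establishes conditional independence lemmas, derives five coupled recurrences, approximates these by differential equations, shows that the solutions stay positive, and finishes with a branching process. They later noted that the same bounds follow from their general theory of local deletion algorithms~\cite[Section~9.6]{HW18}, which passes through random regular graphs and again leads to differential equations. Larger constants have been obtained numerically from a prioritised algorithm~\cite{Hoppen}, and for $r=3$ the optimal constant $3/4$ follows from~\cite{EF}. We do not reprove those improvements.

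Our purpose is to give an elementary proof of the main theorem of~\cite{HW08}, in the following explicit form.

\begin{thm}\label{main}
Let $r\ge3$ be an integer, let $0\le p<1$ and put $c=1-p$. Let $\eta$ be the unique solution in $(0,c)$ of
\begin{equation}\label{eta}
\int_\eta^c u^{2-r}\,du=c(r-1)(1-\eta),
\end{equation}
and define
\[
\xi(r,p)=pc^r+\frac{r(c^2-\eta^2)}{2(r-1)}+c\eta^r .
\]
For each $\delta>0$ there is an integer $g$ such that $\tau(G)\ge(\xi(r,p)-\delta)n$ whenever $G$ is an $r$-regular graph with $n$ vertices and girth at least $g$.
\end{thm}

The constant in~\cite[Theorem~1.1 and Section~6]{HW08} depends on a freely chosen initial probability $p\in(0,1)$. We check in Proposition~\ref{same} that it equals $\xi(r,p)$ for all $r$ and $p$, so their theorem is recovered in full. Their corollaries for graphs of maximum degree $r$ and for random regular graphs use only the statement of the theorem, and follow as before.

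The limiting case $p=0$ is the easiest to evaluate. Equation~\eqref{eta} then reads $\eta=e^{-2(1-\eta)}$ if $r=3$, and
\[
\eta^{-1}+\eta^{-2}+\cdots+\eta^{-(r-3)}=(r-1)(r-3)
\]
if $r\ge4$. For instance, $r=4$ gives $\eta=1/3$ and $\xi(4,0)=49/81$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $r$ & $\eta$ & $\xi(r,0)$ & value in \cite{HW08}\\
\hline 3 & 0.20319 & 0.7274 & 0.7268\\
\hline 4 & 0.33333 & 0.6049 & 0.6045\\
\hline 5 & 0.42154 & 0.5272 & 0.5269\\
\hline 6 & 0.48604 & 0.4714 & 0.4711\\
\hline 7 & 0.53569 & 0.4285 & 0.4283\\
\hline 8 & 0.57534 & 0.3942 & 0.3940\\
\hline 9 & 0.60786 & 0.3659 & 0.3658\\
\hline 10 & 0.63513 & 0.3421 & 0.3419\\
\hline
\end{tabular}

\medskip
Table 1. The case $p=0$ of Theorem~\ref{main}, with $\xi(r,0)$ rounded down.
\end{center}

The plan of growing trees from random seeds and then adding most of the untouched vertices is due to Hoppen and Wormald. Our algorithm is a variant of theirs, in which the delays are in effect geometric rather than uniform. To analyse it we delete a vertex instead of conditioning on its colour. This is the familiar cavity method, which has been applied to greedy independent sets by Gamarnik and Goldberg~\cite{GG} and by Krivelevich, M\'esz\'aros, Michaeli and Shikhelman~\cite{KMMS}, and to epidemics with arbitrary delays by Karrer and Newman~\cite{KN}.

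The main simplification is that the resulting recurrence~\eqref{rec} need not be solved, even approximately. After division by one factor it can be summed, and the delays drop out, much as they do from the final size of an epidemic~\cite[Section~IV]{KN}. This bounds the final state of the process. After multiplication by another factor it is bounded below by a telescoping sum, which counts the forest.

Section~\ref{s:alg} describes the algorithm and reduces its analysis to the infinite regular tree. Section~\ref{s:ind} gives the independence property, and Section~\ref{s:app} the estimates, which are combined in Section~\ref{s:proof}. Section~\ref{s:de} serves only to identify our constant with that of~\cite{HW08}; the proof of Theorem~\ref{main} does not use it.

\section{An algorithm}\label{s:alg}

From now on $r\ge 3$ is fixed and, unless stated otherwise, $0<p<1$. We write $c=1-p$ throughout.

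\begin{alg}\label{alg}
\emph{Input:} a locally finite graph $G$, the probability $p$, and integers $L,N,k\ge2$.
\begin{enumerate}
\item Make each vertex $v$ a \emph{seed} with probability $p$, and give it a uniformly random \emph{delay} $D(v)\in\{1,\dots,L\}$, all choices being independent. The seeds turn purple at step $0$.
\item At step $i=1,2,\dots$, a vertex $v$ that is not yet purple turns purple if exactly one of its neighbours turned purple before step $i$, and that neighbour did so at step $i-D(v)$. The \emph{time} $T(v)$ is the step at which $v$ turns purple, or $\infty$ if there is none.
\item Let $P$ consist of the vertices $v$ with $T(v)\le N$ that have at most one neighbour $u$ with $T(u)\le T(v)$. Let $W$ consist of the vertices $v$ such that $v$ and all its neighbours have time greater than $N$. Obtain $\bar W$ from $W$ by removing the ends of all $k$-vertex paths in $G[W]$.
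\end{enumerate}
\emph{Output:} the set $F=P\cup\bar W$.
\end{alg}

Let $\TT$ be the infinite $r$-regular tree, and fix a vertex $o$ of $\TT$.

\begin{lemma}\label{transfer}
If $G$ is $r$-regular with $n$ vertices and girth at least $2(N+k)+2$, then $\tau(G)\ge n\,\pr(o\in F)$, where the probability refers to the algorithm run on $\TT$.
\end{lemma}

\begin{proof}
Run the algorithm on $G$. There is no edge between $P$ and $W$. There is no cycle in $G[P]$, since a vertex of largest time on it would violate the definition of $P$. There is none in $G[\bar W]$, since every cycle has at least $k$ vertices and $G[\bar W]$ has no $k$-vertex path. Hence $F$ induces a forest, and $\tau(G)\ge\ex|F|$.

By induction on $i$, what happens to a vertex up to step $i$ is determined by the ball of radius $i$ around it, together with the seeds and delays in that ball. So the event $v\in F$ is determined by the ball of radius $N+k$ around $v$. By the girth assumption, this ball is isomorphic to the corresponding ball around $o$. Thus $\ex|F|=n\,\pr(o\in F)$.
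\end{proof}

\section{An independence lemma}\label{s:ind}

Let $\BB$ be the rooted tree in which every vertex has $r-1$ children, and let $X$ be the time of its root when the algorithm is run on $\BB$.

Suppose that $A$ is either a finite path in $\TT$, possibly a single vertex, or the root of $\BB$. Let $u_1,\dots,u_m$ be the vertices outside $A$ with a neighbour in $A$. Delete $A$, run the algorithm on what remains with the same seeds and delays, and let $X_j$ be the time of $u_j$ in this second run. We continue to write $T$ for times in the original run.

\begin{lemma}\label{ind}
The variables $X_1,\dots,X_m$ are independent copies of $X$, and are independent of the seeds and delays in $A$. If $T(v)\ge i$ for all $v\in A$, then $T(u_j)=X_j$ whenever either of these is at most $i$.
\end{lemma}

\begin{proof}
Deleting $A$ leaves disjoint copies of $\BB$ rooted at $u_1,\dots,u_m$, which proves the first assertion. A vertex has no influence on others until after the step at which it turns purple. So if no vertex of $A$ turns purple before step $i$, induction shows that the two runs agree outside $A$ at steps $0,\dots,i$.
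\end{proof}

\begin{cor}\label{rule}
Let $A=\{v\}$, suppose that $v$ is not a seed, and let $i\ge1$. Then $T(v)=i$ if and only if
\begin{equation}\label{star}
X_j+D(v)=i\ \text{ for some $j$, \ and }\ X_l\ge i\ \text{ for all } l\ne j.
\end{equation}
The index $j$ in~\eqref{star} is unique.
\end{cor}

\begin{proof}
If $T(v)\ge i$, then by Lemma~\ref{ind} condition~\eqref{star} is exactly the rule for turning purple at step $i$. Now~\eqref{star} forces $X_j$ to be the unique minimum of $X_1,\dots,X_m$, so it holds for at most one pair $(i,j)$. If $T(v)<i$, it holds with $T(v)$ in place of $i$, and therefore fails for $i$.
\end{proof}

\section{Applications of the independence lemma}\label{s:app}

The estimates are expressed through the functions
\[
\lambda(y)=c(r-1)y^{r-2},\qquad
h(y)=1-y-\int_y^c\frac{du}{\lambda(u)},\qquad
f(y)=\frac{r(c^2-y^2)}{2(r-1)}+cy^r .
\]
In this notation, \eqref{eta} says that $h(\eta)=0$, and $\xi(r,p)=pc^r+f(\eta)$.

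\begin{lemma}\label{calc}
For $0\le p<1$, the function $h$ has a unique zero $\eta$ in $(0,c)$. It is negative on $(0,\eta)$ and positive on $(\eta,c)$. Moreover, $\lambda(\eta)<1$, and $f$ is decreasing on $[0,\eta]$.
\end{lemma}

\begin{proof}
Since $h'=1/\lambda-1$, the function $h$ is strictly concave. It tends to $-\infty$ at $0$, and $h(c)=p\ge 0$. It is positive just to the left of $c$: this is clear if $p>0$, and follows from $h'(1)<0$ if $p=0$. Concavity now gives the assertions about the sign of $h$, as well as $h'(\eta)>0$, that is, $\lambda(\eta)<1$. Finally, $f'(y)=\frac{r}{r-1}\,y\,(\lambda(y)-1)<0$ for $0<y\le\eta$.
\end{proof}

Let $D$ be uniform on $\{1,\dots,L\}$ and independent of $X$, and put
\[
y_i=\pr(X>i),\qquad a_i=\pr(X+D=i).
\]
The sequence $y_i$ decreases from $y_0=c$ to $y_\infty=\pr(X=\infty)$. All we need to know about the delays is that
\begin{equation}\label{delay}
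a_i\le\frac1L\qquad\text{and}\qquad\sum_{i\ge1}a_i=1-y_\infty .
\end{equation}
Apply Lemma~\ref{ind} and Corollary~\ref{rule} to the root of $\BB$. It is a non-seed with probability $c$, and there are $r-1$ choices of $j$ in~\eqref{star}. Hence $\pr(X=i)=c(r-1)a_iy_{i-1}^{r-2}$, or
\begin{equation}\label{rec}
y_{i-1}-y_i=\lambda(y_{i-1})\,a_i\qquad(i\ge1).
\end{equation}

\begin{lemma}\label{final}
We have $y_\infty\le\eta$.
\end{lemma}

\begin{proof}
We may assume that $y_\infty>0$. Divide~\eqref{rec} by $\lambda(y_{i-1})$ and sum. As $\lambda$ is increasing,
\[
1-y_\infty=\sum_{i\ge1}\frac{y_{i-1}-y_i}{\lambda(y_{i-1})}\le\int_{y_\infty}^c\frac{du}{\lambda(u)} .
\]
Thus $h(y_\infty)\le0$, whereas $h$ is positive on $(\eta,c]$.
\end{proof}

We next estimate the two parts of the forest in $\TT$.

\begin{lemma}\label{purple}
$\displaystyle \pr(o\in P)\ge pc^r+\frac{r(c^2-y_N^2)}{2(r-1)}-\frac rL$.
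\end{lemma}

\begin{proof}
With probability $pc^r$, the vertex $o$ is a seed and none of its neighbours is, in which case $o\in P$ and $T(o)=0$. Now let $1\le i\le N$, and apply Lemma~\ref{ind} and Corollary~\ref{rule} with $A=\{o\}$. We have $o\in P$ and $T(o)=i$ precisely when $o$ is not a seed, $X_j+D(o)=i$ for some $j$, and $X_l>i$ for all $l\ne j$. By~\eqref{rec} and~\eqref{delay}, the probability of this is
\begin{align*}
cr\,a_iy_i^{r-1}
&=\frac r{r-1}\,y_{i-1}(y_{i-1}-y_i)-cr\,a_i\bigl(y_{i-1}^{r-1}-y_i^{r-1}\bigr)\\
&\ge\frac r{2(r-1)}\bigl(y_{i-1}^2-y_i^2\bigr)-\frac rL\bigl(y_{i-1}^{r-1}-y_i^{r-1}\bigr).
\end{align*}
Both terms telescope when summed over $1\le i\le N$.
\end{proof}

\begin{lemma}\label{white}
$\pr(o\in\bar W)\ge cy_N^r-\lambda(y_N)^k$.
\end{lemma}

\begin{proof}
Take $A=\{o\}$. If $o$ is not a seed and $X_1,\dots,X_r>N$, then $T(o)>N$ by Corollary~\ref{rule}, and so $o\in W$ by Lemma~\ref{ind}. Hence $\pr(o\in W)\ge cy_N^r$.

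Now take $A$ to be a $k$-vertex path starting at $o$, so that $m=(r-2)k+2$. If $A\subseteq W$, then $A$ contains no seed and, by Lemma~\ref{ind}, $X_1,\dots,X_m>N$. This has probability $c^ky_N^m\le(cy_N^{r-2})^k$. There are $r(r-1)^{k-2}\le(r-1)^k$ such paths, so $\pr(o\in W\setminus\bar W)\le\lambda(y_N)^k$.
\end{proof}

\section{Differential equations}\label{s:de}

Here we compare constants. For $0<p<1$, the system in~\cite{HW08} is
\begin{equation}\label{ode}
\begin{gathered}
w'=-rs,\qquad b'=-b-rt+rs,\qquad q'=-\frac{(2r-2)qs}{w},\\
s'=-s+\frac{(r-1)qs}{w}-\frac{(r-1)s^2}{w}-\frac{r(r-2)st}{(r-1)b},\\
t'=-2t+\frac{2(r-1)s^2}{w}-\frac{2r(r-2)t^2}{(r-1)b},
\end{gathered}
\end{equation}
where the unknowns are functions of $x\ge0$, and at $x=0$
\[
(w,b,q,s,t)=\bigl(c^{r+1},\ rpc^r,\ c^{2r},\ (r-1)pc^{2r-1},\ (r-1)^2p^2c^{2r-2}\bigr).
\]
The constant obtained there is
\begin{equation}\label{hw}
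pc^r+\int_0^\infty b(x)\,dx+\lim_{x\to\infty}w(x),
\end{equation}
except that the last term is dropped unless $\lim_{x\to\infty}(r-1)q/w<1$.

\begin{prop}\label{same}
For all $r\ge3$ and $0<p<1$, we have $\lim_{x\to\infty}(r-1)q/w<1$, and~\eqref{hw} equals $\xi(r,p)$.
\end{prop}

\begin{proof}
Let $y(x)$ solve $y'=-\lambda(y)h(y)$ with $y(0)=c$. The function $\lambda h$ is smooth, positive on $(\eta,c]$ and zero at $\eta$, so $y$ exists for all $x\ge0$ and decreases to $\eta$. Put $z=-y'=\lambda(y)h(y)>0$ and $\mu=z/y$, and abbreviate $\lambda(y)$ to $\lambda$. From $h'=1/\lambda-1$ we get
\begin{equation}\label{log}
y'/y=-\mu,\qquad z'/z=\lambda-1-(r-2)\mu .
\end{equation}
We claim that the solution of~\eqref{ode}, which is unique while $w,b>0$, is
\[
w=cy^r,\qquad b=\frac{r\,yz}{r-1},\qquad q=c^2y^{2r-2},\qquad s=cy^{r-1}z,\qquad t=z^2 .
\]
The initial values are correct because $z(0)=(r-1)pc^{r-1}$. These functions satisfy
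\[
\frac sw=\frac{rt}{(r-1)b}=\mu,\qquad
\frac{(r-1)q}{w}=\frac{rs}{b}=\frac{(r-1)s^2}{wt}=\lambda .
\]
So~\eqref{ode} asks that the logarithmic derivatives of $w,b,q,s,t$ be, respectively,
\[
-r\mu,\quad \lambda-1-(r-1)\mu,\quad -(2r-2)\mu,\quad \lambda-1-(2r-3)\mu,\quad 2\lambda-2-2(r-2)\mu ,
\]
and by~\eqref{log} they are. Therefore $(r-1)q/w\to\lambda(\eta)<1$ and $w\to c\eta^r$, while
\[
\int_0^\infty b\,dx=-\frac r{r-1}\int_0^\infty yy'\,dx=\frac{r(c^2-\eta^2)}{2(r-1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Suppose first that $p>0$. The sets $P$ and $\bar W$ are disjoint, so Lemmas~\ref{purple} and~\ref{white} give
\[
\pr(o\in F)\ge pc^r+f(y_N)-\frac rL-\lambda(y_N)^k .
\]
Choose $L$ with $r/L\le\delta/3$; this fixes the sequence $y_i$. By Lemmas~\ref{calc} and~\ref{final}, we have $f(y_\infty)\ge f(\eta)$ and $\lambda(y_\infty)<1$. We may therefore choose $N$ with $f(y_N)\ge f(\eta)-\delta/3$ and $\lambda(y_N)<1$, and then $k$ with $\lambda(y_N)^k\le\delta/3$. Now $\pr(o\in F)\ge\xi(r,p)-\delta$, and Lemma~\ref{transfer} gives the theorem with $g=2(N+k)+2$.

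For $p=0$, note that $h(y)$ is continuous in $p$ for each fixed $y\in(0,1)$. By the sign change in Lemma~\ref{calc}, the zero $\eta$ is continuous at $p=0$, and hence so is $\xi(r,p)$. It remains to apply the case already proved, with $\delta/2$ in place of $\delta$ and a sufficiently small $p>0$. \qed

\end{document}
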